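\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\al}{{\alpha}}
\newcommand{\la}{{\lambda}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Alternating signs for $K$-classes of paving matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
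  Every matroid defines a class in the $K$-theory of a Grassmannian. Berget and
  Fink conjectured that this class expands in Schubert structure sheaves with
  alternating signs, as it does when the matroid is realizable over $\C$. We
  prove the non-equivariant form of this conjecture, for all Schubert classes,
  for all paving matroids and their duals. The proof combines a formula for the
  coefficients in terms of set-valued tableaux with a packing inequality for
  the hyperplanes of the matroid.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Schubert expansion of the class that a matroid
defines in the $K$-theory of a Grassmannian. We show that this expansion has
alternating signs for every paving matroid. For matroids realizable over $\C$
the signs are explained by a vanishing theorem on a torus orbit closure. Most
paving matroids have no realization, and our argument is combinatorial.

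Let $X = \Gr(r,n)$ be the Grassmannian of $r$-dimensional subspaces of $\C^n$,
with its action of $\bT = (\C^*)^n$. The ring $K(X)$ has a basis of Schubert
structure sheaves $\cO_\la$, indexed by the partitions $\la$ contained in an $r
\times (n-r)$ rectangle, where $\cO_\la$ is the class of a Schubert variety of
dimension $|\la|$. Fink and Speyer \cite{FS} attached a class $y(M) \in K(X)$ to
each matroid $M$ of rank $r$ on $n$ elements. If $M$ is realized by $V \in X$,
then $y(M)$ is the class of the structure sheaf of $\overline{\bT.V}$. Let
$P(M)$ be the base polytope of $M$, and define integers $a_\la(M)$ by
\[
  y(M) \,=\, \sum_\la (-1)^{\dim P(M) - |\la|}\, a_\la(M)\, \cO_\la \,.
\]
Torus orbit closures in $X$ are normal toric varieties \cite{White}, so they
have rational singularities. A theorem of Brion \cite{Brion} therefore gives
$a_\la(M) \geq 0$ whenever $M$ is realizable over $\C$. The following is the
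specialization to ordinary $K$-theory of \cite[Conj.~9.7]{BF}.

\begin{conj}[Berget--Fink]\label{conj:BF}
  We have $a_\la(M) \geq 0$ for every matroid $M$ and every partition $\la$.
\end{conj}

The coefficients with $|\la| = \dim P(M)$ describe the Chow class of $M$. They
were studied for sparse paving matroids by Hamre \cite{Hamre}, and Larson and
Stapledon \cite{LS} proved that they are non-negative for all matroids, using
Hodge--Riemann relations; see \cite{Li} for flag matroids. Below the top degree,
attention has centered on Speyer's $g$-polynomial \cite{Speyer}, which records
the pairings of $y(M)$ with one chain of Schubert varieties of hook shape. Its
coefficient of $t^r$ is $a_{(n-r)}(M)$, which is non-negative by \cite{BF2,
EFL}. Non-negativity of the whole $g$-polynomial was proved for sparse paving
matroids by Ferroni and Schr\"oter \cite{FeS}, for paving matroids by Wang, for
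split matroids by Gao and Xie \cite{GX}, and recently for all matroids; see
\cite{Wang} and the references given there. These results leave open the sign of
$a_\la(M)$ for general $\la$.

A matroid of rank $r$ is \emph{paving} if all its circuits have at least $r$
elements. Examples include the V\'amos matroid, all finite projective planes,
and the matroids of all Steiner systems. It is conjectured that asymptotically
almost all matroids are paving \cite{MNWW}. Our main result is the following.

\begin{thm}\label{thm:main}
  Let $M$ be a paving matroid or the dual of a paving matroid. Then $a_\la(M)
  \geq 0$ for every partition $\la$.
\end{thm}

We do not prove Conjecture~\ref{conj:BF} for arbitrary matroids, and we do not
address its equivariant form.

The starting point of the proof is a formula for $a_\la(M)$. Write $[a,b] = \{ i
\in \Z \mid a \leq i \leq b \}$, and set $\chi(\text{true}) = 1$ and
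$\chi(\text{false}) = 0$. Given a set-valued tableau $T$, let $\al_j(T)$ be the
number of boxes containing $j$, and set $|T| = \sum_j \al_j(T)$. We call $j$ a
\emph{descent} of $T$ if some $j+1$ lies in a strictly lower row than some $j$.
Let $\cT_\la$ be the set of all pairs $(T,J)$ such that
\begin{itemize}
  \item $T$ is a set-valued tableau of shape $\la$ whose set of entries is
  $[1,r]$;
  \item $J$ is a subset of $[1,r-1]$, and $|T| + |J| = n-1$;
  \item each $j \in [1,r-1] \ssm J$ is a descent of $T$.
\end{itemize}

\begin{thm}\label{thm:formula}
  Let $M$ be a connected paving matroid of rank $r \geq 2$ on $n$ elements, and
  let $\cH$ be the set of its hyperplanes with at least $r$ elements. Then
  \[
    a_\la(M) \,=\, \#\cT_\la \,-\, \sum_{H \in \cH}
    \# \bigl\{ (T,J) \in \cT_\la \bigm| \al_1(T) + \chi(1 \in J) \geq n - |H|
    \bigr\} \,.
  \]
\end{thm}

The subdivisions behind this formula are well known. We cut the hypersimplex
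into polytopes of snake matroids, as in the work of Hamre, Schr\"oter, Vecchi,
and Verkama on Chow classes \cite{HSVV} and of Ferroni on the $g$-polynomial
\cite{Ferroni}, and we compare $P(M)$ with the hypersimplex as in \cite{JS,
FeS}. When $M$ is uniform and $|\la| = n-1$, the formula counts standard
tableaux with $r-1$ descents, which is a known form of Klyachko's formula
\cite{Klyachko}.

The main task is to show that the subtracted terms never exceed $\#\cT_\la$. We
sort the pairs $(T,J)$ according to their \emph{skeletons}, which remember
everything except the smallest entries of the boxes in the first row of $T$. For
most skeletons, the contribution to $a_\la(M)$ is non-negative by an inequality
of the form
\[
  \sum_{H \in \cH} \binom{|H|-j}{r-1} \,\leq\, \binom{n-2j}{r-1} \,.
\]
This is enough for the Chow class. In $K$-theory some skeletons make a negative
contribution, already for the Fano plane. We assign to each of them a set of
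\emph{partner} skeletons whose surplus covers the deficit, in such a way that no
partner is used twice.

Section~\ref{sec:prelim} collects the facts we need about $K(X)$ and the classes
$y(M)$, and Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula}.
The packing inequality is established in Section~\ref{sec:packing}. Skeletons
and their partners are constructed in Section~\ref{sec:skeleton}, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Grassmannians and matroids}\label{sec:prelim}

\subsection{Schubert classes}

Set $k = n-r$ and $E = [1,n]$. Given a partition $\la$ in the $r \times k$
rectangle and a complete flag $F_\bullet$ in $\C^n$, let $\cO^\la \in K(X)$ be
the class of the Schubert variety
\[
  \{ V \in X \mid \dim(V \cap F_{k+j-\la_j}) \geq j
  \text{ for } 1 \leq j \leq r \} \,,
\]
which has codimension $|\la|$. We have $\cO_\la = \cO^{\la^\vee}$, where
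$\la^\vee_j = k - \la_{r+1-j}$. Define structure constants by $\cO^\la \cdot
\cO^\mu = \sum_\nu c^\nu_{\la\mu}\, \cO^\nu$. The integer
$c_{\la\mu}^{\nu^\vee}$ is symmetric in $\la$, $\mu$, $\nu$ by
\cite[\S8]{Buch}, so we also have
\begin{equation}\label{eqn:richclass}
  \cO^\mu \cdot \cO_\nu \,=\, \sum_\la c^\nu_{\la\mu}\, \cO_\la \,.
\end{equation}

\subsection{Set-valued tableaux}

A \emph{set-valued tableau} $T$ is a filling of a Young diagram by finite
non-empty sets of positive integers, such that $\max(A) \leq \min(B)$ if $A$ is
to the left of $B$ in a row, and $\max(A) < \min(B)$ if $A$ is above $B$ in a
column. Its \emph{content} is $(\al_1(T), \al_2(T), \dots)$. The word $w(T)$
lists the entries column by column from left to right, with each column read
from bottom to top and each box in increasing order. We use Buch's
Littlewood--Richardson rule \cite[Thm.~5.4]{Buch} in the following form.

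\begin{thm}[Buch]\label{thm:buch}
  The integer $(-1)^{|\nu|-|\la|-|\mu|}\, c^\nu_{\la\mu}$ is the number of
  set-valued tableaux $T$ of shape $\la$ and content $\nu-\mu$ such that, for
  each final segment of $w(T)$, the sum of $\mu$ and the content of the segment
  is a partition.
\end{thm}

\begin{lemma}\label{lemma:descent}
  An integer $j$ is a descent of $T$ if and only if some $j+1$ precedes some $j$
  in $w(T)$.
\end{lemma}
\begin{proof}
  Let $A$ be a box containing $j+1$ and $B$ a box containing $j$. Then $A$
  cannot be both weakly above and strictly left of $B$. If this $j+1$ precedes
  this $j$ in $w(T)$, it follows that $A$ is strictly lower than $B$.
  Conversely, assume that $A$ is strictly lower than $B$. If $A$ is weakly left
  of $B$, then $A$ is read before $B$. Otherwise the box in the row of $A$ and
  the column of $B$ is equal to $\{j+1\}$, and this box is read before $B$.
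\end{proof}

\subsection{Classes of matroids}

For $x \in \R^n$ and $A \subset E$, set $x(A) = \sum_{i \in A} x_i$. The base
polytope $P(M)$ is the convex hull of the indicator vectors of the bases of $M$.
It consists of the points $x$ of the unit cube for which $x(E) = r$ and $x(F)$
is at most the rank of $F$ for each flat $F$. It has dimension $n-1$ when $M$ is
connected. We write $P^\circ$ for the relative interior of a polytope $P$.

Two properties of $y(M)$ will be used, see \cite[\S\S3--4]{FS} and \cite{DF}.
First, if $M$ is realized by $V \in X$, then $y(M)$ is the class of the
structure sheaf of $\overline{\bT.V}$, a variety of dimension $\dim P(M)$.
Second, $y$ is \emph{valuative}: any linear relation among the indicator
functions $1_{P(M)}$ also holds among the classes $y(M)$.

The functions $1_{P(M)}$ are spanned by those of matroids realizable over $\C$
\cite{DF}. It follows from the realizable case that $y(M)$ is unchanged when $E$
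is permuted, and that the dual matroid $M^*$ satisfies
\begin{equation}\label{eqn:dual}
  a_\la(M^*) \,=\, a_{\la'}(M) \,,
\end{equation}
where $\la'$ is the conjugate partition.

\begin{lemma}\label{lemma:additive}
  If $P(M)^\circ$ is the disjoint union of $P(M_1)^\circ, \dots, P(M_s)^\circ$,
  then we have $a_\la(M) = a_\la(M_1) + \dots + a_\la(M_s)$.
\end{lemma}
\begin{proof}
  Let $U$ be a sufficiently small open cube centered at $x \in \R^n$. For a
  polytope $P$, the compactly supported Euler characteristic of $P^\circ \cap U$
  is $(-1)^{\dim P}\, 1_P(x)$. Since this Euler characteristic is additive, we
  obtain
  \[
    (-1)^{\dim P(M)}\, 1_{P(M)} \,=\, \sum_i (-1)^{\dim P(M_i)}\, 1_{P(M_i)} \,.
  \]
  The lemma follows because $y$ is valuative.
\end{proof}

\section{A tableau formula}\label{sec:formula}

\subsection{Cells of the hypersimplex}

Assume that $1 \leq r \leq n-1$, and let $\Delta = P(U_{r,n})$ be the polytope
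of the uniform matroid. For $x \in \Delta^\circ$ set $z_i = x_1 + \dots + x_i$.
The sequence $0 = z_0 < z_1 < \dots < z_n = r$ has all increments smaller than
one. Let $\al_j$ be the number of indices $i$ with $j-1 < z_i < j$, and let $J
\subset [1,r-1]$ be the set of integers among $z_1, \dots, z_{n-1}$. Then $\al =
(\al_1, \dots, \al_r)$ satisfies
\begin{equation}\label{eqn:type}
  \al_j \geq 1 \text{ for all } j
  \text{ \ \ \ and \ \ \ } |\al| + |J| = n-1 \,.
\end{equation}
Let $C(\al,J)$ be the set of points of $\Delta^\circ$ that give the pair
$(\al,J)$. This set is non-empty whenever \eqref{eqn:type} holds. Indeed, we can
choose $1 > \theta_1 > \dots > \theta_r > 0$ and place $\al_j$ of the numbers
$z_i$ close to $j-1+\theta_j$.

\begin{prop}\label{prop:cell}
  The cell $C(\al,J)$ is equal to $P(M_{\al,J})^\circ$ for a matroid
  $M_{\al,J}$. The integer $a_\la(M_{\al,J})$ is the number of set-valued
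  tableaux of shape $\la$ and content $\al$ for which each $j \in [1,r-1] \ssm
  J$ is a descent.
\end{prop}
\begin{proof}
  Set $q_1 = 1$, $p_j = q_j + \al_j$, and $q_{j+1} = p_j + \chi(j \in J)$, so
  that $p_r = n$. Then $C(\al,J) = Q^\circ$, where $Q \subset \Delta$ is the
  polytope of dimension $|\al|$ defined by $j-1 \leq z_i \leq j$ for $q_j \leq i
  < p_j$, and $z_{p_j} = j$ for $j \in J$. Each defining condition of $Q$
  involves a sum of consecutive coordinates, so the system is totally unimodular
  and $Q$ is the convex hull of its lattice points. These are the indicator
  vectors of the sets $B = \{ b_1 < \dots < b_r \}$ with $q_j \leq b_j \leq p_j$
  for all $j$.

  The same sets $B$ index the $\bT$-fixed points of the Richardson variety $Y$
  of all $V \in X$ for which
  \[
    \dim(V \cap \langle e_1,\dots,e_{p_j} \rangle) \geq j
    \text{ \ \ and \ \ }
    \dim(V \cap \langle e_{q_j},\dots,e_n \rangle) \geq r+1-j
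  \]
  for all $j$. This variety is irreducible of dimension $\sum (p_j-q_j) =
  |\al|$. Since $Y$ is closed and $\bT$-stable, a Pl\"ucker coordinate is
  non-zero at a general point $V \in Y$ if and only if the corresponding fixed
  point lies in $Y$. The matroid $M_{\al,J}$ of $V$ therefore has polytope $Q$,
  and comparing dimensions gives $\overline{\bT.V} = Y$. It follows that
  $y(M_{\al,J}) = \cO^\mu \cdot \cO_\nu$, where $\mu_j = k+j-p_j$ and $\nu_j =
  k+j-q_j$.

  By \eqref{eqn:richclass}, $a_\la(M_{\al,J})$ counts the tableaux $T$ of
  Theorem~\ref{thm:buch}. These have content $\nu - \mu = \al$, and we have
  \[
    \mu_j - \mu_{j+1} \,=\, \al_{j+1} - 1 + \chi(j \in J) \,.
  \]
  A final segment of $w(T)$ therefore violates the inequality between parts $j$
  and $j+1$ if and only if $j \notin J$ and the segment contains every $j+1$ but
  no $j$. By Lemma~\ref{lemma:descent}, a final segment containing every $j+1$
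  but no $j$ exists if and only if $j$ is not a descent of $T$.
\end{proof}

\subsection{Paving matroids}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
  Every proper flat of $M$ that is not in $\cH$ is independent. In particular,
  two distinct members of $\cH$ have at most $r-2$ elements in common. Since $M$
  is connected, we obtain
  \[
    P(M)^\circ \,=\, \{ x \in \Delta^\circ \mid x(H) < r-1
    \text{ for all } H \in \cH \} \,.
  \]
  Set $D_H = \{ x \in \Delta^\circ \mid x(H) \geq r-1 \}$. For distinct $H, H'
  \in \cH$ and $x \in \Delta^\circ$ we have
  \[
    x(H) + x(H') \,=\, x(H \cap H') + x(H \cup H') \,\leq\, (r-2) + r \,.
  \]
  Equality requires that $r = 2$ and $H' = E \ssm H$, which is impossible
  because $M$ is connected. So $\Delta^\circ$ is the disjoint union of
  $P(M)^\circ$ and the sets $D_H$.

  Fix $H \in \cH$, set $m = n - |H|$, and permute $E$ so that $E \ssm H =
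  [1,m]$. Then $D_H$ is defined by $z_m \leq 1$. On $C(\al,J)$, the number of
  indices $i \geq 1$ with $z_i \leq 1$ is $\al_1 + \chi(1 \in J)$. Hence $D_H$
  is the disjoint union of the cells $C(\al,J)$ with $\al_1 + \chi(1 \in J) \geq
  m$. Since $y$ is invariant under permutations of $E$,
  Lemma~\ref{lemma:additive} and Proposition~\ref{prop:cell} show that
  $a_\la(U_{r,n}) - a_\la(M)$ is the sum over $\cH$ in the theorem. The same two
  results, applied to the decomposition of $\Delta^\circ$ into all cells, give
  $a_\la(U_{r,n}) = \#\cT_\la$.
\end{proof}

\section{A packing inequality}\label{sec:packing}

Let $\N = \{0,1,2,\dots\}$. For $r \geq 1$ and $a \in \Z$, let $F_r(a)$ be the
number of vectors in $\N^r$ with sum $a$. Thus $F_r(a) = \binom{a+r-1}{r-1}$ for
$a \geq 0$, and $F_r(a) = 0$ for $a < 0$. For $r \geq 2$ we have
\begin{equation}\label{eqn:pascal}
  F_r(a) \,=\, F_r(a-1) + F_{r-1}(a) \,.
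\end{equation}

\begin{lemma}\label{lemma:packing}
  Let $r \geq 1$ and $u \geq 0$. Let $\cH$ be a family of subsets of a set $E$
  with $n$ elements, such that each member has at least $r+u$ elements, and any
  two members share at most $r-2$ elements. Set
  \[
    \Phi \,=\, F_r(n-r-1-2u) - \sum_{H \in \cH} F_r(|H|-r-u) \,.
  \]

  \noindent{\rm(a)} If $\#\cH \geq 2$, then $|E \ssm H| \geq u+2$ for all $H \in
  \cH$, and $n - r \geq 2u+2$.\smallskip

  \noindent{\rm(b)} If $|E \ssm H| \geq u+1$ for all $H \in \cH$, then $\Phi
  \geq 0$.\smallskip

  \noindent{\rm(c)} Assume that $r \geq 2$, $\cH \neq \emptyset$, and $|E \ssm
  H| \geq u+2$ for all $H \in \cH$. Then $\Phi \geq 1$, unless $r=2$ and $\cH$
  consists of two complementary sets.
\end{lemma}
\begin{proof}
  Part (a) holds because $|H' \ssm H| \geq (r+u)-(r-2)$ for distinct members $H$
  and $H'$. If $\#\cH \leq 1$, then (b) and (c) hold because $F_r$ is weakly
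  increasing, and strictly increasing on $\N$ when $r \geq 2$. We may therefore
  assume that $\#\cH \geq 2$, which forces $r \geq 2$, and use induction on $n$.

  Choose distinct $H_1, H_2 \in \cH$ and $e \in H_1 \ssm H_2$. Define two
  families of subsets of $E \ssm e$ by
  \[
    \cH' = \{ H \ssm e \mid H \in \cH,\ |H \ssm e| \geq r+u \}
    \text{ \ \ and \ \ }
    \cH'' = \{ H \ssm e \mid e \in H \in \cH \} \,.
  \]
  They satisfy the assumptions of the lemma with the parameters $(r,u)$ and
  $(r-1,u)$, respectively. Let $\Phi'$ and $\Phi''$ be the corresponding
  numbers. Then $\Phi = \Phi' + \Phi''$ by \eqref{eqn:pascal}. By part (a), the
  members of $\cH'$ have complements of size at least $u+1$, and the members of
  $\cH''$ have complements of size at least $u+2$. By induction we obtain $\Phi'
  \geq 0$ and $\Phi'' \geq 0$, which proves (b).

  If $r=2$, then the members of $\cH$ are disjoint, and (c) follows from
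  \[
    \Phi \,=\, \Bigl( n - \sum_{H \in \cH} |H| \Bigr) + (\#\cH-2)(u+1) \,.
  \]
  Let $r \geq 3$. Since $\cH'' \neq \emptyset$, induction gives $\Phi'' \geq 1$,
  unless $r=3$ and $\cH''$ consists of two complementary subsets of $E \ssm e$.
  In that case $H_2$ would meet each of these subsets in at most one element,
  contradicting $e \notin H_2$ and $|H_2| \geq 3$. This proves (c).
\end{proof}

\section{Skeletons}\label{sec:skeleton}

In this section we fix $n > r \geq 2$ and a non-empty partition $\la$. No
matroid is involved.

\subsection{The first row of a tableau}

Consider a single row of a set-valued tableau with entries in $[1,r]$ that
contains the entry $1$. Let $m_i$ be the number of its boxes with smallest entry
$i$. Let $R \subset [2,r]$ be the set of entries that occur in some box without
being the smallest entry of that box. An element $i \in R$ occurs in this way
exactly once, namely in the last box whose smallest entry is less than $i$.
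Conversely, this rule produces a row from any vector $m \in \N^r$ with $m_1 \geq
1$ and any subset $R \subset [2,r]$. We use $(m,R)$ to encode the row.

\begin{defn}\label{defn:skeleton}
  A \emph{skeleton} is a triple $\sigma = (J,S,R)$, where $J \subset [1,r-1]$,
  $R \subset [2,r]$, and $S$ is a set-valued tableau of shape
  $(\la_2,\la_3,\dots)$ with entries in $[2,r]$, such that
  \begin{gather}
    |J| + |S| + |R| = n-1-\la_1 \,, \text{ \ and} \label{eqn:size} \\
    \text{$j+1$ occurs in $S$ for each $j \in [1,r-1] \ssm J$.} \label{eqn:next}
  \end{gather}
  Let $K$ be the set of all $i \in [1,r]$ such that either $i$ does not occur in
  $S$, or $i$ belongs to $[1,r-1] \ssm J$ and is not a descent of $S$. Set $N =
  K \ssm R$ and
  \[
    \ep = \chi(1 \in J) \,, \qquad
    u = \sum_{i=2}^r \bigl( \al_i(S) + \chi(i \in J) + \chi(i \in K \cup R) - 1
    \bigr) \,.
  \]
\end{defn}

Notice that $1 \in N$, and that each term in the definition of $u$ is
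non-negative. It follows from \eqref{eqn:size} that
\begin{equation}\label{eqn:free}
  \la_1 - |N| \,=\, k-1-\ep-u \,.
\end{equation}

A pair $(T,J) \in \cT_\la$ has the skeleton $(J,S,R)$, where $(m,R)$ encodes the
first row of $T$ and $S$ consists of the remaining rows. Since the first row
contains every element of $K$, we have $m_i \geq 1$ for $i \in N$.

Conversely, let $\sigma$ be a skeleton. A \emph{vector for $\sigma$} is a vector
$f \in \N^r$ with sum $k-1-\ep-u$. Given such a vector, set $m_i = f_i + \chi(i
\in N)$, and let $T$ be the filling of $\la$ obtained by placing the row $(m,R)$
on top of $S$. We call $f$ \emph{admissible} if $T$ is a set-valued tableau,
that is, if the columns increase strictly from the first row to the second. In
this case $(T,J) \in \cT_\la$, by \eqref{eqn:size}, \eqref{eqn:next}, and the
definition of $K$. We obtain a bijection
\begin{equation}\label{eqn:bijection}
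  \cT_\la \ \longleftrightarrow \
  \{ (\sigma,f) \mid f \text{ is an admissible vector for the skeleton } \sigma \}
  \,,
\end{equation}
under which $\al_1(T) + \chi(1 \in J) = f_1 + 1 + \ep$.

\begin{example}\label{example:fano}
  Let $r=3$, $n=7$, and $\la = (4,1)$. There are three skeletons. In each of
  them $R = \emptyset$ and $S$ is a single box:
  \[
    \begin{array}{c|ccccc}
      & J & S & N & \ep & u \\ \hline
      \sigma_1 & \emptyset & \{2,3\} & \{1,2\} & 0 & 1 \\
      \sigma_2 & \{1\} & \{3\} & \{1,2\} & 1 & 0 \\
      \sigma_3 & \{2\} & \{2\} & \{1,3\} & 0 & 1
    \end{array}
  \]
  Each skeleton has six vectors, all admissible, so $a_\la(U_{3,7}) = 18$. For
  each of the seven lines of the Fano plane $M$, Theorem~\ref{thm:formula}
  subtracts the single pair given by $\sigma_2$ and $f = (2,0,0)$. Hence
  $a_\la(M) = 11$, and the three skeletons contribute $6$, $-1$, and $6$.
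\end{example}

\subsection{Admissible vectors}

For the rest of this section we assume that $\la_2 \geq 1$. Given a skeleton
$\sigma$, let $d_1 \leq d_2 \leq \dots \leq d_{\la_2}$ be the smallest entries
of the boxes in the top row of $S$. We say that $\sigma$ is \emph{late} if $R$
contains an element greater than or equal to $d_{\la_2}$. Define
\[
  (\ell,h) \,=\, \begin{cases}
    (\la_2,\ \max(R)+1) & \text{if $\sigma$ is late,} \\
    (\la_2-1,\ d_{\la_2}) & \text{otherwise.}
  \end{cases}
\]
In both cases we have $d_{\la_2} \leq h \leq r+1$ and $R \subset [2,h-1]$.

\begin{lemma}\label{lemma:buffer}
  Every vector $f$ for $\sigma$ with $f_1 \geq \ell$ is admissible.
\end{lemma}
\begin{proof}
  The first $\ell+1$ boxes of the first row have smallest entry $1$. So the
  first $\ell$ boxes are equal to $\{1\}$, and the next box is contained in
  $\{1\} \cup R$. If $\sigma$ is late, then $\ell = \la_2$ and nothing more is
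  needed. Otherwise box $\ell+1$ lies above the last box of the second row, and
  its entries are smaller than $d_{\la_2}$.
\end{proof}

\begin{lemma}\label{lemma:excess}
  We have $u \geq \ell$. If $u = \ell$, then the following hold.\smallskip

  \noindent{\rm(a)} $J \cap (K \cup R) \subset \{1\}$.\smallskip

  \noindent{\rm(b)} The interval $[h,r]$ is disjoint from $J \cup K \cup
  R$.\smallskip

  \noindent{\rm(c)} If $i \in R$ and $i \neq h-1$, then $i+1 \in \{ d_1, \dots,
  d_\ell \}$.
\end{lemma}
\begin{proof}
  Let $A$ be the set of integers that occur in $S$, and set $w_i = \chi(i \in J)
  + \chi(i \in K \cup R)$. Then
  \begin{equation}\label{eqn:u}
    u \,=\, \sum_{i \in A} (\al_i(S)-1) + \sum_{i \in A} w_i
    + \#\bigl( J \ssm (A \cup \{1\}) \bigr) \,.
  \end{equation}
  Let $c_i$ be the multiplicity of $i$ in $(d_1, \dots, d_{\la_2})$, and let $V$
  be the set of all $v \in A \ssm \{d_1\}$ with $\al_v(S) = c_v$. We have
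  $\al_i(S) - 1 \geq c_i - 1$ for $i \in V \cup \{d_1\}$, and $\al_i(S) - 1 \geq
  c_i$ for all other $i \in A$. The first sum in \eqref{eqn:u} is therefore at
  least $\la_2 - 1 - |V|$.

  For $v \in V$, let $v^-$ be the largest element of $A$ that is smaller than
  $v$. It exists because $d_1 = \min(A)$. If $v^- < v-1$, then $v^- \in J$ by
  \eqref{eqn:next}. If $v^- = v-1$, then $v^-$ is not a descent of $S$, because
  $v$ occurs only in the top row of $S$; hence $v^- \in J \cup K$. If $\sigma$
  is late, let $g$ be the largest element of $A$ with $g \leq \max(R)$. Then
  either $g = \max(R)$, or $g \in J$ by \eqref{eqn:next}. Moreover, $g \geq
  d_{\la_2} > v^-$ for all $v \in V$.

  Let $Z$ be the set of all the elements $v^-$, together with $g$ if $\sigma$ is
  late. Then $Z \subset A \cap [2,h-1]$, we have $|Z| = \ell - (\la_2-1-|V|)$,
  and $w_i \geq 1$ for $i \in Z$. Now \eqref{eqn:u} gives $u \geq \ell$.

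  Assume that $u = \ell$. Then $J \subset A \cup \{1\}$, and $w_i = \chi(i \in
  Z)$ for all $i \in A$. This proves (a), and shows that $J \subset Z \cup \{1\}
  \subset [1,h-1]$.

  For part (b) we may assume that $h \leq r$. Then $h \in A$: either $h =
  d_{\la_2}$, or $h-1 \in R$, in which case $h-1 \notin J$ by (a) and we can use
  \eqref{eqn:next}. Since $J \subset [1,h-1]$, we deduce from \eqref{eqn:next}
  that $[h,r] \subset A \ssm Z$. Hence $w_i = 0$ for $i \in [h,r]$.

  Finally, let $i \in R$ with $i < h-1$. Then $i \notin J$ by (a), so $i+1 \in
  A$. Suppose that $i+1 \neq d_1$, and let $z$ be the largest element of $A$
  with $z \leq i$. Then $z = i \in R$ or $z \in J$, so $z \in Z$. If $\sigma$ is
  late, then $z < i+1 \leq g$. It follows that $z = v^-$ for some $v \in V$, and
  necessarily $v = i+1$. In all cases $i+1$ is one of $d_1, \dots, d_{\la_2}$.
  If $\sigma$ is not late, then $i+1 < h = d_{\la_2}$. This proves (c).
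\end{proof}

\subsection{Partners}

A skeleton $\sigma$ is \emph{tight} if $\ep = 1$ and $u = \ell$. In this case we
set
\[
  p(\sigma) \,=\, \begin{cases}
    h & \text{if $2$ occurs in $S$ and $h-1 \notin R$,} \\
    h-1 & \text{otherwise.}
  \end{cases}
\]
Then $2 \leq p(\sigma) \leq r$. If $2$ does not occur in $S$, then $r \geq 3$
and $2 \in K$, so Lemma~\ref{lemma:excess}(a) and \eqref{eqn:next} show that
\begin{equation}\label{eqn:two}
  2 \notin J \text{ \ \ and \ \ $3$ occurs in $S$.}
\end{equation}
The next two results complement each other. If $p(\sigma)$ is large, then
$\sigma$ has many admissible vectors besides those of Lemma~\ref{lemma:buffer}.
If $p(\sigma)$ is small, then $\sigma$ has many partners.

\begin{lemma}\label{lemma:extra}
  Let $\sigma$ be tight. If $u = 0$, then $p(\sigma) = 2$. If $u \geq 1$, then
  every vector $f$ for $\sigma$ such that $f_1 = u-1$ and $f_i > 0$ for some $2
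  \leq i < p(\sigma)$ is admissible.
\end{lemma}
\begin{proof}
  If $u = \ell = 0$, then $\la_2 = 1$ and $h = d_1$. Either $h = 2$, or $2$ does
  not occur in $S$ and $h = 3$ by \eqref{eqn:two}. In both cases $p(\sigma) =
  2$.

  Let $u = \ell \geq 1$ and let $f$ be as stated. The first $\ell-1$ boxes of
  the first row are equal to $\{1\}$, box $\ell$ has smallest entry $1$, and box
  $\ell+1$ has smallest entry less than $p(\sigma)$. Any entry $i \neq 1$ of box
  $\ell$ therefore satisfies $i \in R$ and $i < p(\sigma)$. By the definition of
  $p(\sigma)$ we have $i \neq h-1$, so $i < d_\ell$ by
  Lemma~\ref{lemma:excess}(c). This proves the lemma if $\sigma$ is late.
  Otherwise we must also consider box $\ell+1 = \la_2$. Its smallest entry is
  less than $p(\sigma) \leq h$ and its other entries belong to $R$, so they are
  all smaller than $h = d_{\la_2}$.
\end{proof}

\begin{prop}\label{prop:partners}
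  One can assign a skeleton $\sigma^{(i)}$ to each tight skeleton $\sigma$ and
  each $i \in [p(\sigma), r-1]$, so that the map $(\sigma,i) \mapsto
  \sigma^{(i)}$ is injective and
  \[
    \ep(\sigma^{(i)}) = 0 \,, \qquad
    u(\sigma^{(i)}) = u(\sigma)+1 \,, \qquad
    \ell(\sigma^{(i)}) \leq u(\sigma) \,.
  \]
\end{prop}

The skeletons $\sigma^{(i)}$ will be called the \emph{partners} of $\sigma$.

\begin{proof}
  We write $\sigma^{(i)} = (J',S',R')$ and mark its invariants with primes. In
  each case we will check that $\sigma^{(i)}$ is a skeleton with $1 \notin J'$,
  $\max(J') = i$, $|N'| = |N|$, and $\ell' \leq \ell$. The equality $u' = u+1$
  then follows from \eqref{eqn:free}. By Lemma~\ref{lemma:excess}(b), each
  integer in $[h,r]$ occurs in $S$, and each integer in $[h,r-1]$ is a descent
  of $S$.\smallskip

  \emph{Case 1: $2$ occurs in $S$.} Set
  \[
    J' = (J \ssm \{1\}) \cup \{i\} \,, \qquad S' = S \,, \qquad R' = R \,.
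  \]
  We have either $i \geq h$ or $i = h-1 \in R$. By Lemma~\ref{lemma:excess}(a,b)
  it follows that $i \notin J \cup N$ and $\max(J') = i$. Conditions
  \eqref{eqn:size} and \eqref{eqn:next} are preserved, and we have $N' = N$ and
  $\ell' = \ell$.\smallskip

  In the two remaining cases $2$ does not occur in $S$. Then $i \geq h-1$, and
  both $J \ssm \{1\}$ and $R \ssm \{2\}$ are contained in $[3,h-1]$ by
  \eqref{eqn:two} and Lemma~\ref{lemma:excess}(b). Set
  \[
    J' = \{ j-1 \mid j \in J \ssm \{1\} \} \cup \{i\}
    \text{ \ \ and \ \ }
    R' = \{ j-1 \mid j \in R \ssm \{2\} \} \,.
  \]
  Let $S_0$ be obtained from $S$ by subtracting one from each entry in
  $[3,i+1]$. The integer $i$ occurs in $S_0$, while $i+1$ does not.\smallskip

  \emph{Case 2: $2$ does not occur in $S$, and $2 \notin R$.} Set $S' =
  S_0$.\smallskip

  \emph{Case 3: $2$ does not occur in $S$, and $2 \in R$.} Let $S'$ be obtained
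  by adding $i+1$ to the rightmost box of $S_0$ that contains $i$. The boxes to
  the right of this box and below it have entries at least $i+2$, so $S'$ is a
  set-valued tableau. The chosen box lies in the highest row of $S_0$ that
  contains $i$. Hence $i$ is not a descent of $S'$. If $i+1 < r$, then $i+1$ is
  a descent of $S'$, because it is a descent of $S$.\smallskip

  In Cases 2 and 3, condition \eqref{eqn:size} holds by construction. Condition
  \eqref{eqn:next} holds for $j=1$ because $3$ occurs in $S$, for $2 \leq j < i$
  because $\sigma$ satisfies \eqref{eqn:next} at $j+1$, and for $j > i$ because
  $j+1 > h$. For $2 \leq j < i$ we have $j \in N'$ if and only if $j+1 \in N$.
  The set $N$ contains no element larger than $i$, and it contains $2$ in Case 2
  but not in Case 3. The set $N' \cap [i,r]$ is equal to $\{i+1\}$ in Case 2 and
  is empty in Case 3. Therefore $|N'| = |N|$. If $\sigma$ is late, then $\ell'
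  \leq \la_2 = \ell$. Otherwise we have $d'_{\la_2} = h-1$ and $R' \subset
  [2,h-2]$, so $\sigma^{(i)}$ is not late and $\ell' = \ell$.

  It remains to recover $(\sigma,i)$ from $\sigma^{(i)}$. We have $i =
  \max(J')$. In Case 1, either $i \in R'$ or $i$ is a descent of $S'$. Neither
  of these holds in Cases 2 and 3, and these two cases are distinguished by
  whether $i+1$ occurs in $S'$. Once $i$ and the case are known, the
  construction can be reversed.
\end{proof}

In Example~\ref{example:fano}, the skeleton $\sigma_2$ is tight with
$p(\sigma_2) = 2$. Its only partner is $\sigma_3$, which is given by Case 2.

\section{Alternating signs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eqn:dual} we may assume that $M$ is paving. Matroids of rank at most
  one are realizable over $\C$. If $r \geq 2$ and $M = M_1 \oplus M_2$ is
  disconnected, then $M$ has no loops, so both summands have rank at most $r-1$.
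  Their circuits have at least $r$ elements, so both are uniform, and $M$ is
  again realizable over $\C$. In these cases the result follows from
  \cite{Brion}. We assume from now on that $M$ is connected and $r \geq 2$. We
  may also assume that $\la$ is non-empty, as otherwise $\cT_\la = \emptyset$.

  Given a skeleton $\sigma$, let $A(\sigma)$ be the number of its admissible
  vectors. For $H \in \cH$, let $A_H(\sigma)$ be the number of admissible
  vectors with $f_1 \geq n-|H|-1-\ep$. By Theorem~\ref{thm:formula} and
  \eqref{eqn:bijection} we have
  \[
    a_\la(M) = \sum_\sigma \delta(\sigma) \,,
    \text{ \ \ where \ \ }
    \delta(\sigma) = A(\sigma) - \sum_{H \in \cH} A_H(\sigma) \,.
  \]
  Since $M$ has no coloops, we have $n-|H|-1-\ep \geq 0$. By counting all
  vectors for $\sigma$, admissible or not, we obtain
  \begin{equation}\label{eqn:cap}
    A_H(\sigma) \,\leq\, F_r(|H|-r-u) \,.
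  \end{equation}
  Thus only the members of $\cH_u = \{ H \in \cH \mid |H| \geq r+u \}$
  contribute to $\delta(\sigma)$. If $\#\cH_u \leq 1$, then $\delta(\sigma) \geq
  0$, because $A_H(\sigma) \leq A(\sigma)$. If $\#\cH_u \geq 2$, then
  Lemma~\ref{lemma:packing}(a,c) gives
  \begin{equation}\label{eqn:caps}
    \sum_{H \in \cH} A_H(\sigma) \,\leq\, F_r(k-1-2u) - 1 \,,
  \end{equation}
  where the exception in part (c) is excluded because $M$ is connected.

  Assume first that $\la_2 = 0$. Then $S$ is empty, $J = [1,r-1]$, and $K =
  [1,r]$, so $\ep = 1$ and $u = r-2$. All vectors are admissible, hence
  $A(\sigma) = F_r(k-2-u)$. This is at least $F_r(k-1-2u)$ if $r \geq 3$, and it
  is equal to $F_2(k-1)-1$ if $r=2$. It follows that $\delta(\sigma) \geq 0$ for
  all $\sigma$.

  Assume next that $\la_2 \geq 1$. By Lemma~\ref{lemma:buffer} we have
  \begin{equation}\label{eqn:lower}
    A(\sigma) \,\geq\, F_r(k-1-\ep-u-\ell) \,.
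  \end{equation}
  If $\sigma$ is not tight, then $\ell + \ep \leq u$ by
  Lemma~\ref{lemma:excess}, so $A(\sigma) \geq F_r(k-1-2u)$ and $\delta(\sigma)
  \geq 0$. We conclude that $\delta(\sigma)$ can be negative only if $\sigma$ is
  tight and $\#\cH_u \geq 2$. Partners are never tight, and each partner belongs
  to only one tight skeleton. It is therefore enough to prove that
  \begin{equation}\label{eqn:goal}
    \delta(\sigma) + \sum_{i=p}^{r-1} \delta(\sigma^{(i)}) \,\geq\, 0
  \end{equation}
  for each tight skeleton $\sigma$ with $\#\cH_u \geq 2$, where $p = p(\sigma)$
  and $u = u(\sigma)$.

  Set $s = k-2-2u$. Then $s \geq 0$ by Lemma~\ref{lemma:packing}(a), and the
  vectors for $\sigma$ have sum $s+u$. Lemma~\ref{lemma:buffer} provides
  $F_r(s)$ admissible vectors with $f_1 \geq u$. Lemma~\ref{lemma:extra}
  provides another $F_{r-1}(s+1) - F_{r-p+1}(s+1)$; this number is zero if
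  $u=0$. Using \eqref{eqn:pascal} and \eqref{eqn:caps}, we obtain
  \[
    \delta(\sigma) \,\geq\,
    \bigl( F_r(s+1) - F_{r-p+1}(s+1) \bigr) - \bigl( F_r(s+1) - 1 \bigr)
    \,=\, 1 - F_{r-p+1}(s+1) \,.
  \]
  Repeated use of \eqref{eqn:pascal} gives $F_{r-p+1}(s+1) = 1 +
  \sum_{b=2}^{r-p+1} F_b(s)$. Since $p \geq 2$, each term of the sum is at most
  $F_{r-1}(s)$. Hence
  \begin{equation}\label{eqn:deficit}
    \delta(\sigma) \,\geq\, -(r-p)\, F_{r-1}(s) \,.
  \end{equation}

  Now consider a partner $\sigma^{(i)}$. By Proposition~\ref{prop:partners} and
  \eqref{eqn:lower} we have $A(\sigma^{(i)}) \geq F_r(s)$. Since $\#\cH_u \geq
  2$, every member of $\cH_{u+1}$ has a complement of size at least $u+2$ by
  Lemma~\ref{lemma:packing}(a). We can therefore apply
  Lemma~\ref{lemma:packing}(b) to $\cH_{u+1}$, with $u+1$ in place of $u$.
  Together with \eqref{eqn:cap}, this gives
  \[
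    \sum_{H \in \cH} A_H(\sigma^{(i)}) \,\leq\, F_r(k-3-2u) \,=\, F_r(s-1) \,.
  \]
  It follows that $\delta(\sigma^{(i)}) \geq F_r(s) - F_r(s-1) = F_{r-1}(s)$.
  There are $r-p$ partners, so \eqref{eqn:goal} follows from
  \eqref{eqn:deficit}.
\end{proof}

\end{document}
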